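# Sharp decay for the wave–heat system with a Lipschitz interface and measurable heat coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, up to constant factors, the resolvent growth of the coupled wave–heat system depends neither on the heat coefficient nor on the heat domain. Under the geometric control condition, classical solutions decay like $t^{-1}$, for every Lipschitz interface and every bounded, strictly accretive coefficient. No geometry in dimension $n\ge2$ gives a better exponent. We also improve the known rate under interior observability alone, and show that this weaker hypothesis does not imply the rate $t^{-1}$.

## 1. Results

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $W,H\subset\Omega$ be disjoint nonempty Lipschitz domains with $\overline\Omega=\overline W\cup\overline H$. Put $\gamma=\Omega\cap\partial W$ and $\Gamma=\partial W\setminus\overline\gamma$, and write $\nu$ for the outer normal. Let $S\in L^\infty(H;\mathbb C^{n\times n})$ satisfy $\operatorname{Re}(S\xi\cdot\bar\xi)\ge c|\xi|^2$ with $c>0$. We study

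$$
w_{tt}=\Delta w\ \text{ in }W,\qquad u_t=\operatorname{div}S\nabla u\ \text{ in }H,\qquad w_t=u,\quad \partial_\nu w=\nu\cdot S\nabla u\ \text{ on }\gamma,
$$

with Dirichlet conditions on $\partial\Omega$.

In $W$, set $u=w_t$ and $p=\nabla w$. With $V=\{\phi\in H^1(W):\phi|_\Gamma=0\}$, the energy space is $L^2(\Omega)\times\nabla V$, and the generator is

$$
A(u,p)=(\operatorname{div}J,\ \nabla u|_W),\qquad J=1_W\,p+1_H\,S\nabla u .
$$

Its domain is given by $u\in H^1_0(\Omega)$ and $\operatorname{div}J\in L^2(\Omega)$. This is the operator $A_S^\perp$ of Heymoß [He]. Write

$$
R(\lambda)=\|(i\lambda-A)^{-1}\|,\qquad \mathcal E(t)=\|e^{tA}A^{-1}\| .
$$

The energy of a classical solution is $O(\mathcal E(t)^2)$. By [BT], for $d>0$, the bound $R(\lambda)=O(|\lambda|^d)$ is equivalent to $\mathcal E(t)=O(t^{-1/d})$. In that case each classical solution is $o(t^{-1/d})$.

### Previous results

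For $S=1$ the following is known.

- In dimension one the sharp rate for $\mathcal E$ is $t^{-2}$ [ZZ1, BPS1]. For two adjacent squares it is $t^{-1/3}$ [BPS2].
- For smooth geometries with geometric control, Zhang and Zuazua [ZZ2] obtained $t^{-1/6}$. Duyckaerts [Du] obtained $t^{-\theta}$ for every $\theta<1$.
- Avalos, Lasiecka and Triggiani [ALT] reached $t^{-1}$ for a smooth $W$ surrounded by $H$, with $n=2,3$.

Burq and Sun [BS] found the sharp rate for a related Kelvin–Voigt model with a smooth interface.

For general $S$ and Lipschitz domains, the best results are those of [He]. That paper proves the rate $t^{-1/2}$ when $n=1$, and also under the following hypothesis, which geometric control implies for smooth $\Omega$ [BLR].

**(O)** For some $T$, all solutions $y$ of the Dirichlet wave equation in $\Omega$ satisfy $\|\nabla y(0)\|^2+\|y_t(0)\|^2\lesssim\int_0^T\|y_t\|^2_{L^2(H)}dt$.

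It also shows that a rate $t^{-1/d}$ survives a change of $S$ and $H$, and certain changes of $W$, in the weakened form $t^{-1/(2d+2)}$.

### New results

**Theorem 1.** There is a function $m$, defined in (3.1) and depending only on $(W,\gamma)$, such that $R(\pm\lambda)\asymp 1/m(\lambda)$ for large $\lambda$. In particular, polynomial decay rates are independent of $S$ and $H$, with no loss.

For example, the sharp rate $t^{-1/3}$ for the square holds for all $S$ and $H$, where [He] gives $t^{-1/8}$.

Consider two control conditions.

**(G)** There is a smooth bounded domain $\mathcal O\supset W$ with $\Gamma\subset\partial\mathcal O$ such that no generalized ray of $\mathcal O$ stays in $\overline W$ for all time.

**(B)** There is a compact $K\subset\gamma$ such that, for large $\lambda$ and all $z\in H_0^1(W)$ with $\Delta z\in L^2(W)$,
$$\lambda\|z\|\lesssim\|(\Delta+\lambda^2)z\|_{L^2(W)}+\|\partial_\nu z\|_{L^2(K)}.$$

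If $\Omega$ is smooth, the usual geometric control condition, that every generalized ray enters $H$, gives (G) with $\mathcal O=\Omega$. The interface is only Lipschitz and may meet $\partial\Omega$.

Condition (B) is the Hautus test for boundary observability of waves from $K$, and requires no smoothness. By Rellich's identity (4.1) with $X=x-x_0$, it holds if $(x-x_0)\cdot\nu\le0$ almost everywhere on $\partial W\setminus K$. In particular it holds whenever $H$ surrounds $W$.

**Theorem 2.** If $n\ge2$ and (G) or (B) holds, then $\mathcal E(t)=O(t^{-1})$. If $n=1$, then $\mathcal E(t)=O(t^{-2})$.

**Theorem 3.** For every geometry, every $S$ and all large $t$,
$$
\mathcal E(t)\gtrsim t^{-2}\ \ (n=1),\qquad \mathcal E(t)\gtrsim (t\log t)^{-1}\ \ (n=2),\qquad \mathcal E(t)\gtrsim t^{-1}\ \ (n\ge3).
$$
If $W$ is a disc, the logarithm can be omitted.

Thus the exponents in Theorem 2 are optimal in every case it covers.

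**Theorem 4.**

(a) If $n\ge2$ and (O) holds, then $\mathcal E(t)=O(t^{-\theta})$ for every $\theta<\frac{2n-1}{4n-3}$. This threshold exceeds $\frac12$.

(b) There is an example, with $\Omega$ a ball in $\mathbb R^3$, in which (O) holds and $\mathcal E(t)\gtrsim t^{-2/3}$ for every $S$.

We do not determine the best exponent under (O) alone.

The main new tool is Lemma 7. It propagates semiclassical measures through a Lipschitz interface despite an error of size $o(h^{1/2})$, whereas the usual commutator argument needs $o(h)$.

## 2. Preliminaries

Unmarked norms and inner products are those of $L^2$, and a set as a subscript indicates the domain of integration. Put $|\phi|_{\lambda,G}^2=\|\nabla\phi\|_G^2+|\lambda|\|\phi\|_G^2$. On a bounded Lipschitz domain $G$ we have the trace inequality

$$
\|\phi\|_{\partial G}^2+\delta^{-1}\|\phi\|^2_{G\cap\{\operatorname{dist}(\cdot,\partial G)<\delta\}}\lesssim\|\phi\|_G\|\phi\|_{H^1(G)}. \tag{2.1}
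$$

Stein's extension operator [St, Ch. VI] is bounded on both $L^2$ and $H^1$. This gives two facts, uniformly for $|\lambda|\ge1$.

**(E1)** Every $\phi\in V$ has an extension $\Phi\in H^1_0(\Omega)$ with $|\Phi|_{\lambda,\Omega}\lesssim|\phi|_{\lambda,W}$.

Indeed, $\partial W\setminus\overline H\subset\Gamma$, so the zero extension of $\phi$ lies in $H^1(\mathbb R^n\setminus\overline H)$. Its Stein extension from that set vanishes outside $\overline\Omega$.

**(E2)** For $u\in H_0^1(\Omega)$ there is $\phi\in u|_W+H^1_0(W)$ with $|\phi|_{\lambda,W}\lesssim|u|_{\lambda,H}$.

For this, extend $u$ by zero and take the Stein extension from $\mathbb R^n\setminus\overline W$.

We next check that $A$ generates a contraction semigroup and has no imaginary spectrum (compare [He, §3]). For $U=(u,p)$ in its domain,

$$
\operatorname{Re}(AU,U)=-\operatorname{Re}(S\nabla u,\nabla u)_H. \tag{2.2}
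$$

The equation $AU=(f,\nabla\psi)$ means that $\nabla u=\nabla\psi$ in $W$ and
$$(p,\nabla\phi)_W+(S\nabla u,\nabla\phi)_H=-(f,\phi)\qquad(\phi\in H^1_0(\Omega)).$$
Let $\mathcal K=\{\phi\in H_0^1(\Omega):\nabla\phi|_W=0\}$, and extend $\psi$ by (E1). Testing on $\mathcal K$ determines $u\in\psi+\mathcal K$ by Lax–Milgram. The Riesz theorem in the closed space $\nabla V$ then determines $p$. So $A$ is boundedly invertible, and the Lumer–Phillips theorem applies.

For real $\lambda\ne0$, eliminating $p$ from the resolvent equation gives a problem on $H_0^1(\Omega)$ with coercive principal part $(i\lambda)^{-1}(\nabla u,\nabla\phi)_W+(S\nabla u,\nabla\phi)_H$. Hence the Fredholm alternative holds. A null solution vanishes on $H$, by (2.2) and the equation. It then solves $(\Delta+\lambda^2)u=0$ in $\Omega$, so it vanishes by analyticity.

Finally, integration by parts gives $A_S^*=\mathcal JA_{S^*}\mathcal J$, where $\mathcal J(u,p)=(u,-p)$.

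## 3. Proof of Theorem 1

Call $Z=(v,p)\in V\times\nabla V$ *admissible* if $\operatorname{div}p\in L^2(W)$. The pairing
$$[p,\phi]=(p,\nabla\phi)_W+(\operatorname{div}p,\phi)_W$$
vanishes for $\phi\in H^1_0(W)$. Define

$$
\mathsf D(v)=\inf_{\phi\in v+H_0^1(W)}|\phi|_{\lambda,W},\qquad
\mathsf N(p)=\sup_{\phi\in V,\ |\phi|_{\lambda,W}\le1}|[p,\phi]|,
$$

so that $|[p,\phi]|\le\mathsf N(p)\mathsf D(\phi)$ for $\phi\in V$. With $LZ=(i\lambda v-\operatorname{div}p,\ i\lambda p-\nabla v)$, set

$$
m(\lambda)=\inf\big\{\|LZ\|+\mathsf D(v)^2+\mathsf N(p)^2:\ Z\text{ admissible},\ \|Z\|=1\big\}. \tag{3.1}
$$

**Lemma 5.** If $|\lambda|$ is large, $U=(u,p)$ and $F=(i\lambda-A)U$, then
$$
|u|_{\lambda,H}^2+\mathsf D(u|_W)^2+\mathsf N(p)^2\lesssim\|F\|\|U\|+|\lambda|^{-1}\|F\|^2 .
$$

*Proof.* By (2.2), $\|\nabla u\|_H^2\lesssim\|F\|\|U\|$. In $H$ we have $i\lambda u-\operatorname{div}S\nabla u=f$, where $f$ is the first component of $F$.

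Let $\delta=|\lambda|^{-1/2}$ and $\zeta=\min(1,\operatorname{dist}(\cdot,\partial H)/\delta)$. Testing with $\zeta^2u$ and using Young's inequality gives
$$|\lambda|\|\zeta u\|_H^2\lesssim\|\nabla u\|_H^2+|\lambda|^{-1}\|f\|^2.$$
By (2.1), $\|u\|_H^2\le\|\zeta u\|_H^2+C\delta\|u\|_H\|u\|_{H^1(H)}$. For small $\delta$ this yields $\|u\|_H^2\lesssim\|\zeta u\|_H^2+\delta^2\|\nabla u\|_H^2$. The bound on $|u|_{\lambda,H}$ follows, and (E2) gives the bound on $\mathsf D$.

For $\phi\in V$ and $\Phi$ as in (E1), the identity $(J,\nabla\Phi)+(\operatorname{div}J,\Phi)=0$ reads
$$[p,\phi]=-(S\nabla u,\nabla\Phi)_H-(i\lambda u-f,\Phi)_H.$$
Thus $\mathsf N(p)\lesssim|u|_{\lambda,H}+|\lambda|^{-1/2}\|f\|$. ∎

We now prove the theorem. Write $R=R(\lambda)$. Testing with $u=\chi e^{i\lambda x_1}$ and $p=\nabla u/(i\lambda)$, where $\chi\in C_c^\infty(W)$, shows that $R\gtrsim1$.

Choose $U$ with $\|U\|=1$ and $\|(i\lambda-A)U\|\le2/R$. By Lemma 5, $\|u\|_H^2\lesssim1/\lambda$, so the restriction of $U$ to $W$ has norm at least $1/2$. Inserting it in (3.1) and using Lemma 5 again gives $m\lesssim1/R$.

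Conversely, let $Z=(v,p)$ be admissible with $\|Z\|=1$. Extend $v$ by zero, as an $L^2$ function, and solve $(i\lambda-A)^*Y=Z$ with $Y=(y,q)$. Then $\|Y\|\le R$. Lemma 5 for $S^*$ and $-\lambda$ gives $\mathsf D(y|_W)+\mathsf N(q)\lesssim R^{1/2}$.

In $W$ we have $v=-i\lambda y+\operatorname{div}q$ and $p=-i\lambda q+\nabla y$. Therefore

$$
1=(LZ,Y)_W+[p,y]+\overline{[q,v]}\ \lesssim\ R\|LZ\|+R^{1/2}\big(\mathsf N(p)+\mathsf D(v)\big).
$$

Hence $1\lesssim Rm+(Rm)^{1/2}$, that is, $m\gtrsim1/R$. Complex conjugation replaces $(\lambda,S)$ by $(-\lambda,\bar S)$, which handles negative frequencies. ∎

**Proof of Theorem 2 for $n=1$.** We may take $W=(0,\ell)$ and $\gamma=\{0\}$. By (2.1), $|v(0)|\lesssim\mathsf D(v)$. Testing with $(1-\sqrt\lambda\,x)_+$ gives $|p(0)|\lesssim\lambda^{1/4}\mathsf N(p)$.

Since $\|(\partial_x\mp i\lambda)(v\pm p)\|\lesssim\|LZ\|$, integration from $0$ gives
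$$\|Z\|\lesssim\|LZ\|+\lambda^{1/4}(\mathsf D(v)+\mathsf N(p)).$$
So $m\gtrsim\lambda^{-1/2}$ and $R\lesssim\lambda^{1/2}$. ∎

## 4. Dirichlet quasimodes

Put $h=1/\lambda$ and $P=-h^2\Delta-1$, acting on $\mathbb R^n$. Let $\|\phi\|_+^2=\|\phi\|^2+\|h\nabla\phi\|^2$, and let $\|\cdot\|_-$ be the dual norm on $H^{-1}(\mathbb R^n)$.

For a bounded Lipschitz domain $G$, let $\mathcal D(G)=\{z\in H^1_0(G):\Delta z\in L^2(G)\}$. Its elements are extended by zero, and $P_Gz\in L^2(G)$ denotes the restriction of $Pz$ to $G$.

For $z\in\mathcal D(G)$, Nečas's theorem gives $\partial_\nu z\in L^2(\partial G)$. Rellich's identity holds for every smooth real vector field $X$ (see [Mc, Thm 4.24] and the density theorem of [CD]):

$$
\begin{aligned}
\int_{\partial G}(X\cdot\nu)|h\partial_\nu z|^2={}&2\operatorname{Re}\sum_{j,k}\int_G\partial_jX_k\,h\partial_jz\,h\partial_k\bar z\\
&-\int_G\operatorname{div}X\,(|h\nabla z|^2-|z|^2)-2\operatorname{Re}(P_Gz,X\cdot\nabla z).
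\end{aligned}\tag{4.1}
$$

Suppose that $\|z\|+h^{-1}\|P_Gz\|\lesssim1$. Then $\|z\|_+\lesssim1$, and a field with $X\cdot\nu\ge c>0$ gives $\|h\partial_\nu z\|_{\partial G}\lesssim1$. By Green's formula and (2.1),

$$
Pz=P_Gz+\sigma,\qquad \sigma=h^2\partial_\nu z\,dS_{\partial G},\qquad |\langle\sigma,\phi\rangle|\lesssim h^{1/2}\|\phi\|^{1/2}\|\phi\|_+^{1/2}. \tag{4.2}
$$

**Lemma 6.** Let $\lambda$ be large and $\varepsilon=1/R(\lambda)$. There is $z\in\mathcal D(W)$ with $\|z\|=1$ and $\|P_Wz\|\lesssim(h\varepsilon)^{1/2}$, such that
$$|\langle Pz,\phi\rangle|\lesssim\varepsilon^{1/2}\|\phi\|_+\qquad\text{for all }\phi\in H^1(\mathbb R^n)\text{ with }\phi|_W\in V.$$

*Proof.* Recall that $\varepsilon\lesssim1$. By Theorem 1 there is an admissible unit vector $Z=(v,p)$ with $\|LZ\|+\mathsf D(v)^2+\mathsf N(p)^2\lesssim\varepsilon$. In $L^2(W)$ we then have
$$h\nabla v=ip+O(h\varepsilon),\qquad v=-ih\operatorname{div}p+O(h\varepsilon).$$

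Note that $h|\phi|_{\lambda}\le\|\phi\|_+\le h^{1/2}|\phi|_\lambda$ on any domain. By the definition of $\mathsf D$, there is $z_1\in H_0^1(W)$ with $\|v-z_1\|_{+,W}\lesssim(h\varepsilon)^{1/2}$. It follows that
$$
\langle Pz_1,\phi\rangle=ih[p,\phi]+O\big((h\varepsilon)^{1/2}\big)\|\phi\|_+ .
$$
The first term vanishes on $H_0^1(W)$. For $\phi|_W\in V$ it is at most $\mathsf N(p)\|\phi\|_+$ in modulus.

Let $z_2\in H_0^1(W)$ solve $(P+2)z_2=Pz_1$ in $W$. Then $\|z_2\|_+\lesssim(h\varepsilon)^{1/2}$, and $z=z_1-z_2$ satisfies $P_Wz=2z_2$. Both estimates follow.

Finally, $\|z\|_+^2=1+o(1)$ and $\|h\nabla z\|^2-\|z\|^2=o(1)$. So $\|z\|^2\to1/2$, and we may normalize. ∎

### The translation identity

Let $n\ge2$. Take a sequence $h\to0$ and $z=z_h\in\mathcal D(W)$ with $\|z\|=1$ and $\|P_Wz\|=o(h)$. Put $g=h^{-1/2}Pz$. By (4.2),

$$
\|g\|_-\lesssim1,\qquad \|1_{|hD|>M}\,\chi g\|_-\lesssim M^{-1/2}\qquad(\chi\in C_c^\infty,\ M\ge1). \tag{4.3}
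$$

Along a subsequence, $z$ and $g$ have semiclassical measures $\mu$ and $\beta$ [Zw, Ch. 5]. These are nonnegative Radon measures such that, for $a\in C_c^\infty(\mathbb R^{2n})$,
$$(\operatorname{Op}_h(a)z,z)\to\int a\,d\mu,\qquad \langle\operatorname{Op}_h(a)g,g\rangle\to\int a\,d\beta.$$
To construct $\beta$, multiply the measure of the $L^2$-bounded sequence $\langle hD\rangle^{-1}g$ by $\langle\xi\rangle^2$.

Since $\|Pz\|_-\to0$, the part of $z$ with frequencies away from $|\xi|=1$ tends to zero in $\|\cdot\|_+$. So $\mu$ is a probability measure on $\overline W\times S^{n-1}$.

Because $W$ is Lipschitz, each $x_0\in\overline W$ has a neighbourhood $\mathcal U$, a nonempty open set $\mathcal C\subset S^{n-1}$ and a number $t_0>0$ such that

$$
(\overline W\cap\mathcal U)+te\subset W\qquad(e\in\mathcal C,\ 0<t<t_0). \tag{4.4}
$$

**Lemma 7.** For real $\chi\in C_c^\infty(\mathcal U)$, $e\in\mathcal C$ and $\psi\in C_c^\infty((1,\infty))$,

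$$
\int\chi^2\,\frac{\psi(\xi\cdot e)}{|\xi|^2-1}\,d\beta=-\frac1\pi\int\psi(\tau)\int\frac{\xi\cdot\nabla(\chi^2)}{\tau-\xi\cdot e}\,d\mu\,d\tau . \tag{4.5}
$$

*Proof.* Let $v=\chi z$, and let $\mathcal F_h$ be the unitary semiclassical Fourier transform. Define
$$
\Psi_h(s)=h^{-1}\langle Pv,\,v(\cdot-hse)\rangle=h^{-1}\int(|\xi|^2-1)\,e^{is\xi\cdot e}\,|\mathcal F_hv|^2\,d\xi .
$$
In $W$ we have $Pv=hf$, where $f=-2\nabla\chi\cdot h\nabla z+o_{L^2}(1)$.

For $0\le s<t_0/h$, the translate of $v$ belongs to $H_0^1(W)$ by (4.4). The boundary part of $Pv$ therefore contributes nothing, and $\Psi_h(s)=(f,v(\cdot-hse))$. This is uniformly bounded, and for fixed $s$ its limit is given by $\mu$. Since $\Psi_h(-s)=\overline{\Psi_h(s)}$, we obtain for every $s\neq0$
$$
\Psi_h(s)\to-i\operatorname{sgn}(s)\int\xi\cdot\nabla(\chi^2)\,e^{is\xi\cdot e}\,d\mu .
$$
For $|s|\ge t_0/h$ we have $|\Psi_h(s)|\lesssim h^{-1}\lesssim|s|$. Hence $|\Psi_h(s)|\lesssim1+|s|$ for all $s$ and $h$.

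Write $\psi(\tau)=\int\check\psi(s)e^{is\tau}ds$, with $\check\psi$ a Schwartz function. For $|t|\le1$, the Fourier transform of the sign function gives
$$-i\int\operatorname{sgn}(s)e^{ist}\check\psi(s)\,ds=-\frac1\pi\int\frac{\psi(\tau)}{\tau-t}\,d\tau.$$
By dominated convergence, $\int\check\psi\,\Psi_h\,ds$ tends to the right side of (4.5).

On the other hand,
$$
\int\check\psi\,\Psi_h\,ds=\int\frac{\psi(\xi\cdot e)}{|\xi|^2-1}\,\big|\mathcal F_h(h^{-1/2}Pv)\big|^2d\xi .
$$
The multiplier is smooth and $O(\langle\xi\rangle^{-2})$, and $h^{-1/2}Pv=\chi g+O_{L^2}(h^{1/2})$. By (4.3), large frequencies are uniformly negligible. So this expression tends to the left side of (4.5). ∎

## 5. Proof of Theorem 2 for $n\ge2$

By Theorem 1 and [BT], it suffices to show that $R(\lambda)=O(\lambda)$ as $\lambda\to+\infty$. Suppose not. Then $\varepsilon=o(h)$ along a sequence. Lemma 6 gives $z$ with $\|z\|=1$, $\|P_Wz\|=o(h)$ and

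$$
|\langle g,\phi\rangle|\le o(1)\|\phi\|_+\quad\text{uniformly for }\phi|_W\in V. \tag{5.1}
$$

Let $\mu$ and $\beta$ be the measures of Section 4.

### Case (B)

For $x_0\in K$, choose $\mathcal U\subset\Omega$. Let $e\in\mathcal C$ be the inward direction of a Lipschitz chart, so that $e\cdot\nu\le-c<0$ on $\partial W\cap\mathcal U$.

By (5.1), $\beta=0$ over $\mathcal U$. So the inner integral on the right of (4.5) vanishes for all $\tau>1$. Its coefficient of $\tau^{-2}$ at infinity gives
$$\int(\xi\cdot\nabla(\chi^2))(\xi\cdot e)\,d\mu=0.$$
Hence the right side of (4.1) with $X=\chi^2e$ tends to zero. Covering $K$ by finitely many charts gives $\|h\partial_\nu z\|_K\to0$. This contradicts (B).

### Case (G)

Estimate (5.1) applies whenever $\phi|_{\mathcal O}\in H^1_0(\mathcal O)$. In particular, $\beta$ is supported over $\partial\mathcal O$. There, write $\xi=\xi'+t\mathbf n(x)$, where $\mathbf n$ is the inward unit normal and $\xi'$ is tangential.

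**Step 1: $\beta=(2\pi)^{-1}\,\omega\otimes dt$ for a nonnegative Radon measure $\omega$ on $T^*\partial\mathcal O$.**

Let $\rho\in C_c^\infty(\mathbb R^n)$ be real, with $\rho=0$ and $\nabla\rho=\mathbf n$ on $\partial\mathcal O$. For fixed $s$, multiplication by $e^{-is\rho/h}-1$ is uniformly bounded in $\|\cdot\|_+$ and produces functions with zero trace on $\partial\mathcal O$. So (5.1) gives $\|e^{is\rho/h}g-g\|_-\to0$.

Multiplication by $e^{is\rho/h}$ pushes semiclassical measures forward by $\xi\mapsto\xi+s\nabla\rho$. Hence $\beta$ is invariant under translations in $t$, as claimed.

**Step 2: $\omega$ is supported in $\{|\xi'|\le1\}$.**

Use normal coordinates $y=(y',y_n)$ on both sides of $\partial\mathcal O$. Let $Q=q(y,hD_{y'})$ be a tangential operator localized in the chart, with symbol compactly supported in $\{|\xi'|_y>1\}$.

Both $Q$ and $Q^*$ are uniformly bounded in $\|\cdot\|_+$ and preserve $H_0^1(\mathcal O)$. Also $\|[P,Q]z\|_-=O(h)$. The tangential Gårding inequality and (5.1) give
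$$
c\|Qz\|_+^2\le\langle PQz,Qz\rangle+O(h^2)\le o(h^{1/2})\|Qz\|_++O(h^2).
$$
So $\|Qz\|_+=o(h^{1/2})$, and $Qg=h^{-1/2}(PQz-[P,Q]z)\to0$ in $\|\cdot\|_-$. Thus $|q|^2\beta=0$. This proves the claim, and shows that $\omega$ is finite.

**Step 3: the transport equation.**

Put $\varrho=\sqrt{1-|\xi'|^2}$ and $\xi^\pm=\xi'\pm\varrho\,\mathbf n$. We claim that, for all smooth $a$,

$$
\int2\xi\cdot\nabla_xa\,d\mu=-\int\frac{a(x,\xi^+)-a(x,\xi^-)}{2\varrho}\,d\omega . \tag{5.2}
$$

At $\varrho=0$ the quotient means $\mathbf n\cdot\nabla_\xi a$.

The claim is local in $x$, and both measures vanish away from $\overline W$. Fix $x_0\in\overline W$. If $x_0\in\mathcal O$, take $\mathcal U\subset\mathcal O$. If $x_0\in\partial\mathcal O$, then (4.4) forces $e\cdot\mathbf n(x_0)\ge0$ on the open set $\mathcal C$. After shrinking $\mathcal C$ and $\mathcal U$, we have $e\cdot\mathbf n\ge c>0$ on $\partial\mathcal O\cap\mathcal U$.

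On the left of (4.5), substitute $\tau=\xi'\cdot e+t\,e\cdot\mathbf n$ for $t$, and use
$$(\tau-\xi^+\cdot e)(\tau-\xi^-\cdot e)=(e\cdot\mathbf n)^2(|\xi|^2-1).$$
Since $\psi$ is arbitrary, we obtain for every $\tau>1$
$$
\int\frac{\chi^2\;e\cdot\mathbf n}{(\tau-\xi^+\cdot e)(\tau-\xi^-\cdot e)}\,d\omega=-2\int\frac{\xi\cdot\nabla(\chi^2)}{\tau-\xi\cdot e}\,d\mu .
$$
This is exactly (5.2) for $a=\chi^2/(\tau-\xi\cdot e)$.

Expanding in $1/\tau$ gives (5.2) for $a=\chi^2(\xi\cdot e)^j$, $j\ge0$. As $\mathcal C$ is open, these powers span all polynomials in $\xi$. By polarization, the functions $\chi^2$ span $C_c^\infty(\mathcal U)$. Both sides of (5.2) are continuous in the $C^1$ norm on $\overline{\mathcal O}\times\{|\xi|\le1\}$. A partition of unity and polynomial approximation now prove (5.2).

**Step 4: conclusion.**

Equation (5.2) is the Gérard–Leichtnam equation [GL]. By the main theorem of Burq, Dehman and Le Rousseau [BDL], if a nonnegative measure $\mu$ on $\overline{\mathcal O}\times S^{n-1}$ satisfies (5.2) with $\omega\ge0$, then its support is a union of maximal generalized rays. (Their theorem is stated in space-time. Apply it to the products of $\mu$ and $\omega$ with Lebesgue measure in time and the Dirac mass at time frequency $1$.)

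Our $\mu$ is nonzero and supported over $\overline W$. This contradicts (G). ∎

## 6. Proof of Theorem 3

For large $\lambda$ we have the implication

$$
R(\lambda)\ge4t\quad\Longrightarrow\quad\mathcal E(t)\gtrsim1/\lambda . \tag{6.1}
$$

Indeed, take $U$ with $\|U\|=1$ and $\|(i\lambda-A)U\|\le2/R(\lambda)$. Duhamel's formula gives $\|e^{tA}U-e^{i\lambda t}U\|\le1/2$, while $\|AU\|\lesssim\lambda$.

Let $\varphi_j$ be an orthonormal basis of Dirichlet eigenfunctions of $W$, with eigenvalues $\lambda_j^2$. By Weyl's law, $I=\{j:\Lambda\le\lambda_j\le2\Lambda\}$ has $\gtrsim\Lambda^n$ elements for large $\Lambda$. Put $\sigma_j=\partial_\nu\varphi_j\,dS_{\partial W}$.

At $\lambda=\lambda_j$, the pair $Z=(\varphi_j,\nabla\varphi_j/(i\lambda_j))$ has $LZ=0$ and $\mathsf D=0$. Extending the test functions in $\mathsf N$ to $\mathbb R^n$ gives, for $j\in I$,
$$
m(\lambda_j)\lesssim\Lambda^{-2}\int\frac{|\widehat\sigma_j(\eta)|^2}{|\eta|^2+\Lambda}\,d\eta .
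$$
By (4.2), $\int|\widehat\sigma_j|^2(|\eta|^2+\Lambda^2)^{-1}d\eta\lesssim\Lambda$. This controls the region $|\eta|\ge\Lambda$.

For $|\eta|\le\Lambda$, let $\phi=e^{ix\cdot\eta}(1-\Lambda\operatorname{dist}(x,\partial W))_+$. Then $\|\phi\|^2\lesssim\Lambda^{-1}$, $\|\nabla\phi\|^2\lesssim\Lambda$, and
$$\widehat\sigma_j(\eta)=(\nabla\varphi_j,\nabla\phi)_W-\lambda_j^2(\varphi_j,\phi)_W.$$
Bessel's inequality for the orthonormal families $\varphi_j$ and $\nabla\varphi_j/\lambda_j$ gives $\sum_{j\in I}|\widehat\sigma_j(\eta)|^2\lesssim\Lambda^3$. Averaging over $I$,
$$
\min_{j\in I}m(\lambda_j)\lesssim\Lambda^{-1}+\Lambda^{1-n}\int_{|\eta|\le\Lambda}\frac{d\eta}{|\eta|^2+\Lambda}\lesssim
\begin{cases}\Lambda^{-1/2},&n=1,\\ \Lambda^{-1}\log\Lambda,&n=2,\\ \Lambda^{-1},&n\ge3.\end{cases}
$$
The three lower bounds follow from Theorem 1 and (6.1), with $\Lambda=Ct^2$, $Ct\log t$ and $Ct$ respectively.

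Now suppose that $W$ is invariant under rotations of the $(x_1,x_2)$-plane. Let $z\in\mathcal D(W)$ have norm one and angular dependence $e^{ik\vartheta}$, with $k\asymp\lambda$. Only the $k$th angular component $\phi_k$ of a test function $\phi$ pairs with $\partial_\nu z$. Since $\|\phi_k\|\lesssim k^{-1}\|\nabla\phi\|$, (2.1) gives $\|\phi_k\|_{\partial W}^2\lesssim\lambda^{-1}\|\nabla\phi\|^2$. Using the pair $(z,\nabla z/(i\lambda))$, we get

$$
m(\lambda)\lesssim\lambda^{-1}\|(\Delta+\lambda^2)z\|_W+\lambda^{-3}\|\partial_\nu z\|_{\partial W}^2 . \tag{6.2}
$$

For a disc, take the first eigenfunction with angular number $k$ (compare [BS]). Then $\lambda\asymp k$ and $m(\lambda)\lesssim1/\lambda$, so (6.1) gives $\mathcal E(t)\gtrsim1/t$. ∎

## 7. Proof of Theorem 4

By the wave-packet criterion of [RTTT], (O) is equivalent to the existence of $c>0$ such that

$$
\|\phi\|_H\ge c\|\phi\|\quad\text{for all }\lambda\text{ and all }\phi\in\operatorname{ran}1_{[\lambda-c,\lambda+c]}\big(\sqrt{-\Delta_\Omega}\big), \tag{7.1}
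$$

where $\Delta_\Omega$ is the Dirichlet Laplacian.

### Part (a)

Fix $0<a<\frac1{2n}$ and put $b=\frac a{2-2a}$. We use the fractal restriction estimate of Du and Zhang. Let $X\subset\mathbb R^n$ be a union of lattice unit cubes, with $O(r^{n-1})$ cubes in each ball of radius $r\ge1$. Then, for every ball $B$ of radius $\ell\ge1$,

$$
\|\widehat{f\,dS}\|_{X\cap B}\lesssim\ell^{1/2-a}\|f\|_{L^2(S^{n-1})}. \tag{7.2}
$$

This is [DZ, Cor. 1.7] with $\alpha=n-1$. It is written there for the paraboloid. We use the version for the sphere, on which [DZ, Thm 2.8] rests; see [DGO, Rem. 2.5].

Let $\Sigma_h$ be the $h$-neighbourhood of $\partial W\cup\partial\Omega$.

**Lemma 8.** If $\phi\in\mathcal D(\Omega)$ and $\|\phi\|+h^{-1}\|P_\Omega\phi\|\lesssim1$, then $\|\phi\|_{+,\Sigma_h}\lesssim h^b$.

*Proof.* For $0<\delta\le1/4$, let $\Pi_\delta$ be the Fourier multiplier $1_{|P|\le\delta}$. We first show that

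$$
\|\Pi_\delta v\|_{+,\Sigma_h}\lesssim\delta^a\|v\| . \tag{7.3}
$$

After dilation by $1/h$, the set $\Sigma_h$ lies in a set $X$ as in (7.2), uniformly in $h$. Suppose $v$ has spectrum within $C\delta$ of the unit sphere, inside $\{1/2\le|\xi|\le2\}$. Polar coordinates, (7.2) on each sphere and Cauchy–Schwarz give $\|v\|_{X\cap B}\lesssim\delta^a\|v\|$ on balls $B$ of radius $1/\delta$.

Choose a Schwartz function $\psi$ with small Fourier support and $|\psi|\ge1$ on the unit ball. Apply the last bound to $v\,\psi(\delta(\cdot-x_B))$, where $x_B$ is the centre of $B$, and sum the squares over a boundedly overlapping cover. This removes the restriction to $B$. The same argument applies to $\nabla v$, and proves (7.3).

Write $P\phi=P_\Omega\phi+\sigma$ as in (4.2). Inserting the cutoff $(1-\operatorname{dist}(\cdot,\partial\Omega)/h)_+$ shows that $|\langle\sigma,v\rangle|\lesssim h^{1/2}\|v\|_{+,\Sigma_h}$. By (7.3) and duality, for $\delta\ge h$,
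$$\|\Pi_\delta P\phi\|\lesssim h+h^{1/2}\delta^a\lesssim h^{1/2}\delta^a .$$
Hence $\|(\Pi_\delta-\Pi_{\delta/2})\phi\|\lesssim h^{1/2}\delta^{a-1}$. Also $\|(1-\Pi_{1/4})\phi\|_+\lesssim\|P\phi\|_-\lesssim h^{1/2}$.

For dyadic $\delta_0\ge h$, apply (7.3) to $\Pi_{\delta_0}\phi$ and to each dyadic piece with $\delta_0<\delta\le1/4$. Summing gives
$$\|\phi\|_{+,\Sigma_h}\lesssim\delta_0^a+h^{1/2}\delta_0^{2a-1}.$$
Choose $\delta_0\asymp h^{1/(2-2a)}$. ∎

Take $z$ from Lemma 6, and let $\Pi$ be the spectral projection in (7.1). Since $z=0$ on $H$,
$$c\|\Pi z\|\le\|\Pi z\|_H=\|(1-\Pi)z\|_H.$$
So $\|(1-\Pi)z\|\gtrsim1$. The function $\phi=hP_\Omega^{-1}(1-\Pi)z$, defined by the spectral theorem, satisfies the hypothesis of Lemma 8. Moreover $\langle Pz,\phi\rangle=h\|(1-\Pi)z\|^2\gtrsim h$.

Let $\zeta=(1-\operatorname{dist}(\cdot,\partial W)/h)_+$, so that $(1-\zeta)\phi|_W\in H^1_0(W)$. Lemmas 6 and 8 give
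$$
h\lesssim|\langle Pz,\zeta\phi\rangle|+|(P_Wz,(1-\zeta)\phi)|\lesssim\varepsilon^{1/2}(h^b+h^{1/2}).
$$
Thus $R(\lambda)\lesssim\lambda^{2-2b}$. As $a\to\frac1{2n}$, the exponent tends to $\frac{4n-3}{2n-1}$. Part (a) follows from [BT]. ∎

### Part (b)

The example is modelled on Lebeau's observation that a hemisphere observes waves on the sphere [Le]. Let $\Omega$ be the unit ball of $\mathbb R^3$, and set
$$W=\{r_0<|x|<1,\ x_3>0\},\qquad H=\Omega\setminus\overline W,$$
with $r_0$ close to $1$.

Let $p_l$ be the associated Legendre function of degree $l$ and order $k\ge0$, normalized in $L^2(-1,1)$. Put $w_j=j!!/(j-1)!!\asymp(j+1)^{1/2}$. The classical values at zero are

$$
p_l(0)^2=\frac{l+\frac12}{w_{l-k}w_{l+k}}\ \ (l-k\text{ even}),\qquad p_l'(0)^2=(l+\tfrac12)w_{l-k}w_{l+k}\ \ (l-k\text{ odd}). \tag{7.4}
$$

**Slow decay.** Take the Dirichlet eigenfunction of the ball with degree $l$, order $k=l-1$, and frequency $\lambda\sim l$ equal to the first positive zero of $J_{l+1/2}$. It vanishes on $x_3=0$. By Debye's asymptotics, it and its gradient are exponentially small, relative to its norm, on compact subsets of the ball.

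Multiply it by a fixed radial cutoff that vanishes near $\{|x|\le r_0\}$ and equals $1$ near $|x|=1$. Restrict to $W$ and normalize. The resulting $z$ has $(\Delta+\lambda^2)z$ exponentially small in $W$.

By (7.4), $\|\partial_\nu z\|^2\lesssim\lambda^{3/2}$ on the flat part of $\partial W$. The normal derivative vanishes on the inner hemisphere, and test functions in $V$ vanish on the outer one. So the proof of (6.2) applies with only the flat part in the boundary term, and gives $m(\lambda)\lesssim\lambda^{-3/2}$. By Theorem 1 and (6.1), $\mathcal E(t)\gtrsim t^{-2/3}$.

It remains to prove (O).

**Lemma 9.** There is $M$ with the following property. If $Y$ is a sum of spherical harmonics whose degrees lie in $[\lambda/2,2\lambda]$ and are $M$-separated, then $\|Y\|^2_{S^2\cap\{x_3<0\}}\ge\frac14\|Y\|^2_{S^2}$.

*Proof.* Different angular numbers are orthogonal on the hemisphere, so fix the order $k$. On $(-1,0)$, the functions $p_l$ of a given parity are orthogonal, with squared norm $1/2$. It suffices to show that the matrix of cross terms has small norm.

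Put $E_l=l(l+1)$. For $p_l$ even and $p_{l'}$ odd, Green's formula gives
$$\int_{-1}^0p_lp_{l'}=\frac{p_l(0)p_{l'}'(0)}{E_l-E_{l'}}.$$
Let $d=l-k+1$ and $d'=l'-k+1$, so that $|E_l-E_{l'}|\ge\lambda|d-d'|$. By (7.4), up to bounded diagonal factors, the matrix is
$$
\frac{\lambda\,(d'/d)^{1/4}}{E_l-E_{l'}}=\frac{\lambda}{E_l-E_{l'}}+O\big(d^{-1/4}\max(d,d')^{-3/4}\big).
$$
The numbers $E_l/\lambda$ are $M$-separated, so the first term has norm at most $\pi/M$ by Hilbert's inequality [MV].

Enumerate the degrees $l\ge k$ increasingly by $i=1,2,\dots$. Then $d\ge i$, and $\max(d,d')\ge\frac M2\max(i,i')$ for $i\ne i'$. Schur's test with weights $i^{-1/2}$ bounds the norm of the remainder by $O(M^{-3/4})$. ∎

Choose $r_1\in(\frac34,1)$ with $\pi(1-r_1^2)^{-1/2}>2M+1$. Then choose $r_0<1$ with $3r_0^2-1>2r_1^2$.

If (7.1) fails, there is a sequence of unit vectors $\phi$ with frequencies $\lambda+o(1)$ and $\|\phi\|_H\to0$. Necessarily $\lambda\to\infty$, since otherwise a limit would be an eigenfunction vanishing on $H$. Split $\phi=\phi'+\phi''$ into the degrees $l\le r_1\lambda$ and $l>r_1\lambda$.

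*Low degrees.* Orthogonality on spheres gives $\|\phi'\|_{\{|x|<r_0\}}\to0$. Since $\|P_\Omega\phi'\|=o(h)$, we have $\int q\,(|h\nabla\phi'|^2-|\phi'|^2)\to0$ for every smooth $q$. Identity (4.1) with $X=(1-|x|^2)x$ therefore gives
$$
2\|x\times h\nabla\phi'\|^2=\int(3|x|^2-1)|\phi'|^2+o(1).
$$
The left side is at most $2r_1^2\|\phi'\|^2+o(1)$. The right side is at least $(3r_0^2-1)\|\phi'\|^2-o(1)$. Hence $\phi'\to0$.

*High degrees.* We show that the degrees in $\phi''$ are eventually $M$-separated. The frequencies of degree $l$ are the zeros $j=j_{\alpha,q}$ of $J_\alpha$, with $\alpha=l+\frac12$. Their squares are the Dirichlet eigenvalues of $-\partial_r^2+(\alpha^2-\frac14)r^{-2}$ on $(0,1)$.

For the normalized eigenfunction $y$ we have $j\,\partial_\alpha j=\alpha\int r^{-2}y^2$. By Hardy's inequality this integral lies in $[1,j^2/\alpha^2]$. So $j\ge\alpha$ and
$$\alpha/j\le\partial_\alpha j\le j/\alpha.$$
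In particular $j/\alpha$ is nonincreasing, and once $j/\alpha\le2$ the derivative stays in $[\frac12,2]$.

Suppose that $j_{\alpha,q}$ and $j_{\alpha',q'}$ both occur in $\phi''$, with $1\le\alpha'-\alpha<M$. Then $j_{\alpha',q}-j_{\alpha,q}\in[\frac12,2M]$. So $j_{\alpha',q}$ and $j_{\alpha',q'}$ are distinct zeros of $J_{\alpha'}$, both equal to $\lambda+O(M)$, at distance at most $2M+o(1)$.

Sturm comparison for the equation of $\sqrt x\,J_{\alpha'}(x)$ shows that such zeros are at least $\pi(1-r_1^2+o(1))^{-1/2}$ apart. This contradicts the choice of $r_1$.

Lemma 9 now applies to $\phi''$ on each sphere, and gives $\|\phi''\|_H^2\ge\frac14\|\phi''\|^2\to\frac14$. This contradicts $\|\phi\|_H\to0$. Hence (O) holds. ∎
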